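# Lipschitz Combable Groups with Unsolvable Conjugacy Problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An automatic structure on a group has two ingredients. The computational one is that the normal forms are recognized by a finite state automaton. The geometric one is that the normal forms of neighboring elements travel together at the same speed and finish at nearly the same time. The geometric ingredient by itself gives a quadratic isoperimetric inequality, and so solves the word problem. Whether automatic groups have solvable conjugacy problem has been asked since the theory began **[ECHLPT**, Question 2.5.8**]**.

Baumslag, Shapiro and Short **[BSS]** generalized the first ingredient and gave up the second. Their parallel poly-pushdown groups include every semidirect product $\mathbb Z^q\rtimes F$ with $F$ free of finite rank, and some of these have unsolvable conjugacy problem **[BMV]**. Here we keep the second ingredient. We call a normal form a *Lipschitz combing* if it has the synchronous fellow traveler property and the lengths of the normal forms of neighboring elements differ by a bounded amount (see §2). The length of a normal form is then linear in the length of the element it represents. Our main result is

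**Theorem 6.4.** *There is a Lipschitz combable group which has a finite classifying space and unsolvable conjugacy problem.*

There are two earlier results in this direction. Bridson **[Br]** constructed synchronously combable groups with unsolvable conjugacy problem. His normal forms have quadratic length and give a cubic isoperimetric inequality; see the recent survey **[BRS]**. Olshanskii and Sapir **[OS]** answered a question of Rips by using $S$-machines to construct a group with quadratic Dehn function and unsolvable conjugacy problem. Their presentation is far from aspherical, and they suggest that some form of asphericity should rule out such examples.

Theorem 6.4 contains both existence theorems. It reduces the length of the combing to the best possible order. It also shows that a quadratic Dehn function does not solve the conjugacy problem even for the fundamental group of a finite aspherical complex, and even when all asymptotic cones are contractible.

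If torsion is allowed, the difficulty already appears among elements of finite order.

**Theorem 6.3.** *There is a virtually torsion-free, Lipschitz combable group which has infinitely many conjugacy classes of elements of order $6$, and in which membership of one of these classes is undecidable.*

Our groups are twisted versions of the Bestvina–Brady groups **[BB]**, and most of the work lies in combing them (Theorem 4.2). The untwisted case gives

**Corollary 4.3.** *Let $L$ be the barycentric subdivision of a finite simplicial complex. The Bestvina–Brady group of $L$ is Lipschitz combable if and only if $L$ is contractible.*

We use several known ideas. Leary and Nucinkis **[LN]** discovered that a finite group acting on $L$ without a fixed point produces one conjugacy class of finite subgroups at each height. Leary **[L]** obtained cyclic examples by using infinite complexes of Conner and Floyd **[CF]**. We let the heights lie in $\mathbb Z^4$, and identify them along the orbits of a linear group whose orbit problem is unsolvable, as in **[Mi]**, **[BMV]**. The idea of pushing a word down to height zero appears in **[D]**. Pushing different subwords in different commuting directions appears in **[CGM]**, where the Dehn functions of Bestvina–Brady groups are determined. The new point in §§3 and 4 is to make these choices vary in a Lipschitz manner with the group element.

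We do not settle the question for automatic groups. We do not claim that our normal forms are quasigeodesics or that they form a regular language, and we do not know whether our groups are automatic.

## 2. Preliminaries

**Definition.** Let $G$ be a finitely generated group with a word metric $d$. A *Lipschitz combing* assigns to each $g\in G$ a sequence $\sigma_g(0),\sigma_g(1),\dots$ in $G$ and a number $T(g)\ge0$ so that, for some constant $C$:

1. $\sigma_g(0)=1$, $\sigma_g(t)=g$ for $t\ge T(g)$, and $d(\sigma_g(t),\sigma_g(t+1))\le C$ for all $t$;
2. if $d(g,g')=1$, then $d(\sigma_g(t),\sigma_{g'}(t))\le C$ for all $t$, and $|T(g)-T(g')|\le C$.

Taking the ball of radius $C$ as an alphabet turns these sequences into normal forms. Condition 2 gives $T(g)\le T(1)+C\,d(1,g)$. An automatic structure with unique representatives is a Lipschitz combing **[ECHLPT**, §2.3**]**.

**Proposition 2.1.** *Lipschitz combability passes to subgroups and overgroups of finite index, and to direct products with $\mathbb Z$. A Lipschitz combable group is of type $F_\infty$, satisfies a quadratic isoperimetric inequality, and has contractible asymptotic cones.*

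*Proof.* A Lipschitz combing can be transported by any quasi-isometry, after a bounded adjustment at the ends of each sequence. In a direct product we run the two combings simultaneously.

Given a loop of length $n$ at $1$, the combing lines to consecutive vertices bound a ladder of $O(n)$ loops of bounded length. This gives a finite presentation and a quadratic isoperimetric inequality. Synchronously combable groups are of type $FP_\infty$ **[A]**. Finally, the map $(g,s)\mapsto\sigma_g(\lfloor sT(g)\rfloor)$, for $0\le s\le1$, induces a contraction of each asymptotic cone. ∎

We next recall the standard description of reduced words in a right-angled Artin group, which need not be finitely generated. A *letter* is a generator or its inverse. Any two reduced words for an element $a$ differ by interchanges of adjacent commuting letters **[G]**.

Call the occurrences of letters in such a word *pieces*. Put $e<e'$ if $e$ comes before $e'$ and their generators are equal or do not commute, and take the transitive closure. The resulting labeled poset depends only on $a$. It is called the *heap* $\mathcal H(a)$. Incomparable pieces commute, and every listing of the pieces compatible with the order spells $a$. If $x$ is a letter, then one of $\mathcal H(a)$ and $\mathcal H(ax)$ is obtained from the other by adding a maximal piece.

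Fix a total order on the generators. The *standard listing* of a heap sorts the pieces by the number of pieces below them, and breaks ties by the order on generators. Adding a maximal piece $e$ inserts $e$ into this listing without rearranging the other pieces. Every piece listed after $e$ is incomparable with $e$.

All measures below are finitely supported. We write $\delta_v$ for the unit mass at $v$ and $\|\cdot\|$ for the $\ell^1$ norm.

## 3. Elementary properties of barycentric subdivisions

Throughout §§3 and 4, $\Gamma$ is a torsion-free group acting simplicially, freely and cocompactly on a contractible, locally finite simplicial complex $K$. Let $L$ be the barycentric subdivision of $K$. Its vertex set $V$ consists of the simplices of $K$, two being adjacent when one properly contains the other. We give $V$ the edge path metric, and we regard points of $L$ as probability measures on $V$.

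For $S\subset V$, let $S^\perp$ be the set of vertices equal or adjacent to every vertex of $S$. Thus $v\in v^\perp$ and $\emptyset^\perp=V$. We call $S$ *admissible* if both $S$ and $S^\perp$ are nonempty. An admissible set has diameter at most $2$.

**Lemma 3.1.** *If $S$ is admissible, there is a vertex $z(S)\in S^\perp\cap S^{\perp\perp}$.*

*Proof.* Take $u\in S^\perp$. Suppose first that the set $S_0$ of members of $S$ contained in $u$ is nonempty, and let $z$ be their union. This is a face of $u$. The other members of $S$ contain $u$, so $z\in S^\perp$. Any $w\in S^\perp$ either contains every member of $S_0$ or is contained in one of them, and so is comparable with $z$.

Otherwise every member of $S$ contains $u$, and we let $z$ be the intersection of the members of $S$. Any $w\in S^\perp$ either is contained in all of them or contains one of them. ∎

We fix such a choice of $z(S)$ for every admissible $S$. The next lemma is the only place in the construction of the combing where we need $K$ to be contractible rather than connected.

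**Lemma 3.2.** *There is a map $\beta$ from the probability measures on $V$ to $L$ with the following properties.*

*1. If $\operatorname{supp}\mu\subset v^\perp$, then $\operatorname{supp}\beta(\mu)\subset v^\perp$.*

*2. For each $C$ there is $C'$ such that, whenever $\mu$ and $\mu'$ are supported within $C$ of a vertex $v$, the measure $\beta(\mu)$ is supported within $C'$ of $v$ and $\|\beta(\mu)-\beta(\mu')\|\le C'\|\mu-\mu'\|$.*

*Proof.* For a finite nonempty $Q\subset V$, let $L(Q)$ be the full subcomplex on $Q^{\perp\perp}$. It increases with $Q$. If $Q^\perp$ is empty then $L(Q)=L$. Otherwise $L(Q)$ is a cone with apex $z(Q^\perp)$. In both cases it is contractible.

By induction on $|Q|$, define $\beta$ on the simplex of probability measures supported in $Q$ to be a piecewise linear map into $L(Q)$ extending the map already defined on the boundary. Since $\Gamma$ is torsion-free, it permutes the sets $Q$ freely, so we can do this equivariantly.

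If $Q\subset v^\perp$ then $Q^{\perp\perp}\subset v^\perp$, which gives *1*. There are finitely many orbits of sets of any given diameter, which gives *2*. ∎

Now let $A$ be a right-angled Artin group in which each generator has a *type* in $V$, and two generators commute exactly when their types are equal or adjacent. We will cut each element of $A$ into factors whose types are admissible, in a way that is undisturbed by right multiplication.

Color $V$ with finitely many colors so that distinct vertices at distance at most $5$ have different colors. For a set $I=\{c_1,\dots,c_n\}$ of colors, define a finite sequence $\Phi(I)$ of sets by recursion. The sequence $\Phi(\emptyset)$ is empty, and otherwise
$$\Phi(I)=\Phi(I-\{c_1\}),\ \dots,\ \Phi(I-\{c_n\}),\ I .$$
Let $I_1,I_2,\dots$ be the periodic repetition of $\Phi(\text{all colors})$, and let $m$ be the length of that block. Every nonempty set of colors occurs among any $m$ consecutive terms. Moreover, for each $j$ there is $j^-\le j$ such that the terms $I_i$ with $j^-\le i\le j$ are subsets of $I_j$ and include every nonempty set $I_j-\{c\}$.

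Given $a\in A$, we distribute the pieces of its heap among *slots* $b_1,b_2,\dots$. Put $r_1=\mathcal H(a)$. A piece $e\in r_k$ belongs to $b_k$ if the types of all pieces $e'\le e$ of $r_k$ lie in an admissible set whose set of colors is $I_k$. Put $r_{k+1}=r_k-b_k$. Since $b_k$ is closed downwards in $r_k$, the slot number is an order-preserving function on the heap.

If $b_k$ is nonempty, the admissible set in this definition is unique and is the same for all $e\in b_k$. Indeed, any such set contains the type of a minimal piece of $r_k$. These types are within $1$ of each other, so the vertices of two such sets are within $5$ of each other, and vertices of the same color coincide. We call this set $S_k$ and put $z_k=z(S_k)$.

**Lemma 3.3.**

*1. If $r_k\ne\emptyset$, one of $b_k,\dots,b_{k+m-1}$ is nonempty. If the types of $r_k$ form an admissible set, then $r_{k+m}=\emptyset$.*

*2. Adding a maximal piece to the heap changes neither the slot of an old piece nor the vertex $z_k$ of a slot which was already nonempty.*

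*3. Let $e\in b_l$ have type $v$, and let $e'\in b_j$ with $l\le j$. If $l=j$, or if $e$ is not below $e'$, then $z_j\in v^\perp$.*

*Proof.* Part *1* holds because singletons are admissible and every nonempty set of colors occurs among $I_k,\dots,I_{k+m-1}$. Part *2* holds because, by induction on $k$, whether $e\in b_k$ depends only on the pieces $e'\le e$.

For *3* it suffices to show that $v\in S_j\cup S_j^\perp$. This is clear if $l=j$. Otherwise $e$ and $e'$ are incomparable, so $v$ is within $1$ of the type of $e'$ and within $3$ of every vertex of $S_j$. If $l\ge j^-$, the color of $v$ lies in $I_j$, and hence $v\in S_j$.

Suppose $l<j^-$. We show that $v\in y^\perp$ for each $y\in S_j$. We already know this when $y$ is the type of $e'$. For any other $y$, choose $i$ with $j^-\le i<j$ such that $I_i$ is the set of colors of $S_j-\{y\}$. Let $Z$ be the set of pieces $e''\le e'$ in $r_i$.

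A piece of $Z$ is not below $e$, since its slot is later. It is not above $e$, since $e$ is not below $e'$. Its type therefore lies in $v^\perp$, and so is within $4$ of every vertex of $S_j$. Its slot lies between $i$ and $j$, so the color of its type is in $I_j$. Thus all types of $Z$ lie in $S_j\cap v^\perp$. They do not all lie in $S_j-\{y\}$, because $e'\notin b_i$. Hence $y\in v^\perp$. ∎

## 4. Twisted Bestvina–Brady groups

Let $\Gamma$ act by automorphisms on $P=\mathbb Z^q$, which has standard basis $\varepsilon_1,\dots,\varepsilon_q$. For each $v\in V$ take a copy $P_v=\{x_v(h)\mid h\in P\}$ of $P$. Let $A$ be the graph product of these groups, in which $P_v$ and $P_w$ commute when $v$ and $w$ are adjacent. Define the *height* homomorphism $\varphi:A\to P$ and an action of $\Gamma$ on $A$ by
$$\varphi(x_v(h))=h,\qquad \gamma\,x_v(h)\,\gamma^{-1}=x_{\gamma v}(\gamma h).$$

**Definition.** The *twisted Bestvina–Brady group* of these data is the subgroup $N=(\ker\varphi)\rtimes\Gamma$ of $A\rtimes\Gamma$.

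Choose a base vertex $o$, and elements $\gamma_v\in\Gamma$ with $\gamma_o=1$ and $\gamma_{\gamma v}=\gamma\gamma_v$. Then $A$ is a right-angled Artin group as in §3, whose generators of type $v$ are the $x_v(\gamma_v\varepsilon_i)$. The group $\Gamma$ permutes these generators. Put $|h|_v=\|\gamma_v^{-1}h\|$. We will constantly use the fact that $|\cdot|_v$ and $|\cdot|_w$ have bounded ratio when $d(v,w)$ is bounded.

The group $N$ is finitely generated. Indeed, by taking partial sums of heights we can write any element of $\ker\varphi$ as a product of elements $x_u(h)x_w(-h)$. Since $L$ is connected we may take $u$ and $w$ adjacent, and then $h\mapsto x_u(h)x_w(-h)$ is a homomorphism. So $N$ is generated by finitely many generators of $\Gamma$ together with the elements $x_u(\varepsilon_i)x_w(-\varepsilon_i)$ for finitely many edges $uw$. We use the corresponding word metric.

A *state* is a pair $(p,\mu)$, where $p\in A$ and $\mu$ is a probability measure on $V$. It determines an element of $N$, obtained by pushing $p$ down to height zero in the direction $\beta(\mu)$. To be precise, choose $w\in\operatorname{supp}\mu$. For $u\in V$, form $y_u\in P$ by rounding the coordinates of $\beta(\mu)(u)\,\varphi(p)$ in the basis $\gamma_w\varepsilon_i$ up or down, in such a way that $\sum y_u=\varphi(p)$. Fix these choices for each state and put
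$$\Psi(p,\mu)=p\,\Bigl(\prod_u x_u(-y_u)\Bigr)\,\gamma_w\in N .$$
The nontrivial factors in the product commute. If $a\gamma\in N$, then $\Psi(a,\delta_{\gamma o})=a\gamma$.

**Lemma 4.1.** *Let $(p,\mu)$ and $(p',\mu')$ be states whose measures are supported within $C$ of a vertex $v$, and suppose $|\varphi(p)|_v\,\|\mu-\mu'\|\le C$. Suppose also that one of the following holds.*

*1. $p'=p$.*

*2. $p'=px$ for a letter $x$ of type $v$, and either $\operatorname{supp}\mu\subset v^\perp$ or $|\varphi(p)|_v\le C$.*

*Then the distance in $N$ from $\Psi(p,\mu)$ to $\Psi(p',\mu')$ is bounded in terms of $C$.*

*Proof.* Put $x=1$ in case *1*. We have $\Psi(p,\mu)^{-1}\Psi(p',\mu')=\gamma_w^{-1}c\,\gamma_{w'}$, where
$$c=\prod x_u(y_u)\cdot x\cdot\prod x_u(-y'_u).$$
By Lemma 3.2, only vertices $u$ at bounded distance from $v$ occur, and each $|y_u-y'_u|_v$ is bounded.

We claim that $c$ is a product of boundedly many letters with types near $v$. This is clear if $|\varphi(p)|_v\le C$. Otherwise, if $u$ lies in the supports of both $\beta(\mu)$ and $\beta(\mu')$, then $P_u$ commutes with every factor of $c$, and its two factors combine to give $x_u(y_u-y'_u)$. For any other $u$, one of $y_u,y_u'$ is zero, so both are bounded. This proves the claim.

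It follows that $\gamma_w^{-1}c\gamma_w$ and $\gamma_w^{-1}\gamma_{w'}$ lie in finite subsets of $N$ which depend only on $C$. ∎

Thus at height $h$ we can change the direction from $v$ to a nearby vertex in about $|h|_v$ steps. We also need a way to make long changes of direction.

Fix $h\in P$ and put $\omega(v)=1+|h|_v$. The *route* through vertices $u_0,\dots,u_n$ is the sequence of probability measures which moves linearly from $\delta_{u_i}$ to $\delta_{u_{i+1}}$ in $\omega(u_i)$ equal steps, for each $i<n$ in turn, and then stays at $\delta_{u_n}$. Its *duration* is $\sum_{i<n}\omega(u_i)$. When $n=0$ we call it *constant*.

Two routes are *$C$-parallel at $w$* if their durations differ by at most $C\omega(w)$ and, at each time, their measures either coincide or are both supported in one set of diameter at most $C$ on which $\omega\le C\omega(w)$. At the cost of increasing $C$, this relation is transitive and is unaffected by moving $w$ a bounded distance.

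**Definition.** The data *admit routes* if there is a constant $C$ such that, for all $h\in P$ and $z,w\in V$, there is a route $R^h_{z,w}$ from $z$ to $w$ with the following properties.

1. Its consecutive vertices are at distance at most $C$.
2. $R^h_{z,z}$ is $C$-parallel at $z$ to the constant route at $z$.
3. If $w$ and $w'$ are adjacent, then $R^h_{z,w}$ and $R^h_{z,w'}$ are $C$-parallel at $w$.

**Theorem 4.2.** *If the data admit routes, then $N$ is Lipschitz combable.*

*Proof.* We want to change an element one letter at a time, so we allow heights which are small but not zero. Given a constant $D$, call $a\gamma\in A\rtimes\Gamma$ *low* if $|\varphi(a)|_{\gamma o}\le D$. Call two low elements *neighbors* if they have one of the forms

- $a\gamma$ and $a\gamma s$, where $s$ is a generator of $\Gamma$ or its inverse;
- $a\gamma$ and $ax\gamma$, where $x$ is a letter whose type is within $D$ of $\gamma o$.

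By spelling out the generators of $N$, we can choose $D$ so that adjacent elements of $N$ are joined by chains of neighbors of bounded length. We will define $\sigma_g$ and $T(g)$ for every low $g$, and verify condition 2 of the definition of a Lipschitz combing for neighbors. From now on $C$ denotes various constants independent of $g$.

*The measures.* Let $g=a\gamma$ be low, and divide $\mathcal H(a)$ into slots. We also write $b_k$ and $r_k$ for the elements of $A$ that these sets spell. Put $p_k=b_1\cdots b_{k-1}$ and $h_k=\varphi(p_k)$. Let $n$ be the number of the last nonempty slot, with $n=0$ if $a=1$.

For $k>n$ put $\mu_k=\delta_{\gamma o}$. Also put $\mu_0=\delta_o$, $z_0=o$, $b_0=\emptyset$ and $p_0=1$.

For $1\le k\le n$, let $W_k=b_k\cup\dots\cup b_{k+m-1}$, which is nonempty by Lemma 3.3. For $e\in r_k$, let $j_k(e)$ be the least slot number of a piece $e'\le e$ of $r_k$. Let $\zeta_k=z_j$, where $b_j$ is the first nonempty slot with $j\ge k$. Put
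$$\mu_k=\sum_{e\in W_k}\delta_{z_{j_k(e)}}\;+\;\max\bigl(0,\ |h_k|_{\zeta_k}-\kappa|W_k|\bigr)\,\delta_{\zeta_k}.$$
We call the last term the *correction*. The positive integer $\kappa$ is chosen so that:

**(a)** *The correction vanishes if all types of $r_k$ lie in $v^\perp$ for some $v$ within $D$ of $\gamma o$.*

This is possible because in that case $W_k=r_k$, the vertex $\zeta_k$ is within $D+2$ of $\gamma o$, and $h_k=\varphi(a)-\varphi(r_k)$.

Let $M_k\ge1$ be the total mass of $\mu_k$, and put $\bar\mu_k=\mu_k/M_k$. For $1\le k\le n$, every point in the support of $\mu_k$ is $z_j$ for a slot $b_j$ containing a minimal piece of $r_k$. So the support has diameter at most $3$, and Lemma 3.3(3) gives:

**(b)** *Let $1\le k\le n$ and let $e$ be a piece of type $v$. If $e\in b_k$, or if $e$ is maximal in $\mathcal H(a)$ and lies in an earlier slot, then $\operatorname{supp}\mu_k\subset v^\perp$.*

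The correction ensures that $|h_k|_{\zeta_k}\le\kappa M_k$, and we also have $|b_k|\le M_k$. Together with (b), and with the lowness of $g$ when $k>n$, this gives:

**(c)** *If $w\in\operatorname{supp}\mu_k$ and $p$ is $p_k$ followed by an initial part of $b_k$, possibly empty or all of it, then $1+|\varphi(p)|_w\le CM_k$.*

*The path.* We define a sequence of states in stages $k=0,1,2,\dots$. Stage $k$ leads from $(p_k,\bar\mu_k)$ to $(p_{k+1},\bar\mu_{k+1})$.

At stage $k$, call a vertex $w$ *remote* if $z_k$ is defined and $d(z_k,w)>D+2$. We use routes for the height $h_{k+1}$. Let $R_w$ be $R^{h_{k+1}}_{z_k,w}$ if $w$ is remote, and the constant route at $w$ otherwise. Let $\tau(w)$ be its duration.

If $d(w,w')$ is bounded, then $R_w$ and $R_{w'}$ are parallel at $w$ with a bounded constant. This is immediate if both vertices or neither are remote. In the remaining case both vertices are near $z_k$, and both routes are parallel to the constant route at $z_k$. Put
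$$\nu_k(t)=\sum_w\bar\mu_{k+1}(w)R_w(t),\qquad \tau_k=\Bigl\lceil\sum_w\bar\mu_{k+1}(w)\tau(w)\Bigr\rceil+\kappa'M_{k+1}.$$
By (c), the values of $\tau$ on the support of $\mu_{k+1}$ differ by at most $CM_{k+1}$. We can therefore fix the integer $\kappa'$ so that $\tau_k$ is at least as large as all of them. Then $\nu_k(\tau_k)=\bar\mu_{k+1}$.

Stage $k$ has three parts.

- **I.** Keeping the measure $\bar\mu_k$, pass from $p_k$ to $p_{k+1}$ by reading the pieces of $b_k$ one at a time, in the order of the standard listing of $\mathcal H(a)$.
- **II.** Keeping $p_{k+1}$, move the measure linearly from $\bar\mu_k$ to $\nu_k(0)$ in $M_k$ equal steps.
- **III.** Keeping $p_{k+1}$, run through the measures $\nu_k(t)$ for $0\le t\le\tau_k$.

Let $\sigma_g$ be the image of this sequence under $\Psi$, and let $T(g)$ be the time at which stage $n$ ends. Then $\sigma_g(0)=1$. From time $T(g)$ on the state is $(a,\delta_{\gamma o})$, whose image is $g$ when $g\in N$.

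The steps of $\sigma_g$ are bounded, by Lemma 4.1. In part I this follows from (b).

In part II the measure changes by at most $2/M_k$ at each step, so by (c) we need only check that the supports of $\mu_k$ and $\nu_k(0)$ are near each other. If $z_k$ is defined, both are near $z_k$. If not, then $\nu_k(0)=\bar\mu_{k+1}$ and $r_k=r_{k+1}$. Both supports are then near the types of the minimal pieces of $r_k$, or both are $\{\gamma o\}$.

In part III the routes being averaged are pairwise parallel. At each time they are therefore all supported near one vertex $v$, and each changes by at most $C/\omega(v)$ in the next step.

*Comparing two paths.* Let $g$ and $g'$ be neighbors, and use primes for the objects attached to $g'$. Say that stage $k$ is *good* if the following two statements hold for each of its three parts, with uniform bounds. First, its durations for $g$ and $g'$ differ by a bounded amount. Second, at equal times from the start of that part, for as long as it lasts for both, the two states have images at bounded distance.

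We will show that every stage is good, and that the durations agree exactly in all but boundedly many stages. Corresponding parts then start at times which differ by a bounded amount. As the steps are bounded, $d(\sigma_g(t),\sigma_{g'}(t))$ is bounded. Moreover $|n-n'|\le m$ by Lemma 3.3, and each stage after the $n$th has duration $1+\kappa'$. So $|T(g)-T(g')|$ is bounded too, and the theorem follows.

We first establish a criterion.

**(d)** *Suppose that $b_j=b'_j$ for all $j\le k$. Suppose also that, for $i=k$ and $i=k+1$, the norm $\|\mu_i-\mu'_i\|$ is bounded and the supports of $\mu_i$ and $\mu'_i$ are at bounded distance. Then stage $k$ is good.*

For these $i$, the difference $M_i-M_i'$ is bounded and $\|\bar\mu_i-\bar\mu'_i\|\le C/M_i$. Part I is therefore dealt with by (c) and Lemma 4.1.

The routes $R_w$ are the same for $g$ and $g'$. Let $U$ be the union of the supports of $\mu_{k+1}$ and $\mu'_{k+1}$. The values of $\tau$ on $U$ differ by at most $CM_{k+1}$, so $\tau_k-\tau_k'$ is bounded.

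At any time $t$ there are two possibilities. The measures $R_w(t)$ for $w\in U$ may all coincide, in which case $\nu_k(t)=\nu_k'(t)$. Otherwise they are all supported in a set of bounded diameter on which $\omega\le CM_{k+1}$, while $\|\nu_k(t)-\nu'_k(t)\|\le C/M_{k+1}$. In either case
$$|h_{k+1}|_v\,\|\nu_k(t)-\nu'_k(t)\|\le C$$
for $v$ near the supports. This deals with part III. For part II we combine the case $t=0$ of this estimate with (c), the bound on $\|\bar\mu_k-\bar\mu_k'\|$, and the inequality $|t/M_k-t/M'_k|\le C/M_k$ for $t\le M'_k$. This proves (d).

Suppose now that $g=a\gamma$ and $g'=a\gamma s$. The stages before the $n$th are identical, and stage $n$ is good by (d). The later stages have equal durations and consist of the states $(a,\delta_{\gamma o})$ and $(a,\delta_{\gamma so})$. These have images at bounded distance because $g$ is low.

Suppose instead that $g=a\gamma$ and $g'=ax\gamma$. By symmetry we may assume that $\mathcal H(ax)$ is $\mathcal H(a)$ with a maximal piece $e$ added. Let $v$ be the type of $e$, so that $d(v,\gamma o)\le D$, and let $l$ be its slot number. By Lemma 3.3(2) the other pieces keep their slots. Every piece in a slot after the $l$th is incomparable with $e$, and so has type in $v^\perp$.

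We compare $\mu_i$ and $\mu'_i$ for $1\le i\le l$. Here $p_i=p_i'$ and $r'_i=r_i\cup\{e\}$.

- If $r_i=\emptyset$, then $i>l-m$, $\mu_i=\delta_{\gamma o}$, and $\mu'_i=\delta_{z'_l}$ by (a). The vertex $z'_l$ lies in $v^\perp$.
- If $r_i\ne\emptyset$, the sum defining $\mu_i$ keeps all its terms, and gains one only if $i>l-m$. If $\zeta_i=\zeta_i'$, the correction changes by at most $\kappa$, and only if $i>l-m$. If $\zeta_i\ne\zeta'_i$, then all of $r_i$ lies in slots after the $l$th. In that case $i>l-m$ by Lemma 3.3(1), and both corrections vanish by (a).

Thus $\mu_i=\mu_i'$ for $i\le l-m$, and for every $i\le l$ the two measures have bounded difference and nearby supports. The stages with $k<l-m$ are therefore identical, and those with $l-m\le k<l$ are good by (d).

For $i>l$ we have $r_i=r'_i$ and $p'_i=p_ix$, and $\mu_i=\mu_i'$ by (a). By (b), this measure is supported in $v^\perp$ unless $r_i=\emptyset$, in which case it is $\delta_{\gamma o}$ and $p_i=a$. For $k\ge l$, the vertices $z_k$ and $z'_k$ lie in $v^\perp$ whenever they are defined, by Lemma 3.3. So no point in the support of $\mu_{k+1}$ is remote for either element. Hence
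$$\nu_k(t)=\nu'_k(t)=\bar\mu_{k+1},\qquad\tau_k=\tau'_k\qquad(k\ge l).$$

It follows that for $k>l$ the three parts have the same durations for $g$ and $g'$. Corresponding states have the form $(p,\lambda)$ and $(px,\lambda)$, where either $\operatorname{supp}\lambda\subset v^\perp$ or $p=a$. Since $|\varphi(a)|_v$ is bounded, these stages are good by Lemma 4.1.

There remains stage $l$. We have $\operatorname{supp}\mu'_l\subset v^\perp$ by (b), the difference $M_l-M_l'$ is bounded, and $\|\bar\mu_l-\bar\mu'_l\|\le C/M_l$. The word read in part I for $g'$ is the word for $g$ with $x$ inserted, and $x$ commutes with the letters after it. Part I for $g'$ is thus delayed by one step from the point of insertion. Allowing for this delay, corresponding states in all three parts have the form $(p,\lambda)$ and $(p',\lambda')$, where $p'$ is $p$ or $px$, both measures are supported near $v$, and $\|\lambda-\lambda'\|\le C/M_l$. Moreover either $\operatorname{supp}\lambda'\subset v^\perp$ or $p=a$. By (c) we can apply Lemma 4.1 first to $(p,\lambda)$ and $(p,\lambda')$, and then to $(p,\lambda')$ and $(p',\lambda')$. So stage $l$ is good. ∎

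**Corollary 4.3.** *Let $L$ be the barycentric subdivision of a finite simplicial complex. The Bestvina–Brady group of $L$ is Lipschitz combable if and only if $L$ is contractible.*

*Proof.* If $L$ is contractible, apply Theorem 4.2 with $\Gamma=1$ and $P=\mathbb Z$, taking $R^h_{z,w}$ to be the route through the two vertices $z,w$. Conversely, a Bestvina–Brady group is of type $F_\infty$ only if its flag complex is contractible **[BB]**. ∎

## 5. An action without fixed points

Let $F$ be the free group on $s_1,\dots,s_r$. From now on we take
$$\Gamma=\langle\,\xi,s_1,\dots,s_r\mid[\xi,\ s_i\xi s_i^{-1}]=1,\ \ 1\le i\le r\,\rangle .$$
Then $\Gamma=B\rtimes F$, where $B$ is the right-angled Artin group on the elements $\xi_f=f\xi f^{-1}$ for $f\in F$. Two distinct generators $\xi_f$ and $\xi_{f'}$ commute exactly when $f$ and $f'$ are adjacent in the Cayley tree of $F$. In particular $\Gamma$ is torsion-free.

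The extra generator $\xi$ makes the Euler characteristic zero. By the Lefschetz fixed point theorem, this is necessary for the following result.

**Proposition 5.1.** *The group $\Gamma$ acts simplicially, freely and cocompactly on a contractible, locally finite complex $K$ which has a simplicial automorphism $\theta$ such that $\theta^6=1$, $\theta$ commutes with $\Gamma$, and $\theta$ fixes no point of $K$.*

*Proof.* We begin with the construction of Conner and Floyd **[CF]**; see also **[L**, §3**]**. Let the generator $\theta$ of the cyclic group $C_6$ act on $S^3=S^1*S^1$ by rotating the two circles through $\pi$ and $2\pi/3$. It fixes no point. The join of the maps $z\mapsto z^3$ and $z\mapsto z^4$ is equivariant and has degree $12$. An equivariant modification near a free orbit can lower the degree by $6$, so there is an equivariant self-map of $S^3$ of degree zero.

Let $Y$ be the mapping torus of this map. Then $\theta$ acts on $Y$ without fixed points, and the projection $\pi:Y\to S^1$ is $\theta$-invariant. The infinite cyclic cover of $Y$ is a telescope of null-homotopic maps and is therefore contractible. So $\pi$ is a homotopy equivalence.

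Take one copy of $Y$ and $r$ copies of $Y\times S^1$, with $\theta$ acting trivially on $S^1$. Join $Y$ to each copy of $Y\times S^1$ by two cylinders $Y\times[0,1]$. Both are attached to $Y$ by the identity. Their other ends are attached by the equivariant maps
$$y\mapsto(y,1)\qquad\text{and}\qquad y\mapsto(y,\pi(y)).$$
Call the resulting space $X$. Again $\theta$ fixes no point.

Let $X_0$ be the space obtained in the same way with $S^1$ in place of $Y$ and the identity in place of $\pi$. Then $\pi$ induces a $\theta$-invariant homotopy equivalence $X\to X_0$. The space $X_0$ is a graph of circles and tori with $\pi_1$-injective attaching maps, so it is aspherical. Its fundamental group is
$$\langle\,\xi,a_i,s_i\mid[\xi,a_i]=1,\ s_i\xi s_i^{-1}=\xi a_i\,\rangle\cong\Gamma .$$

By equivariant simplicial approximation, there is a finite simplicial $C_6$-complex $X'$ with an equivariant homotopy equivalence $X'\to X$. Since this map is equivariant, $\theta$ fixes no point of $X'$. Let $K\subset X'\times\widetilde X_0$ be the pullback of the universal cover of $X_0$. It is the universal cover of $X'$, so it is contractible. Let $\theta$ act on the first coordinate and $\Gamma$ on the second. ∎

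**Proposition 5.2.** *If $\Gamma$ acts on $P$ through its quotient $F$, then the data admit routes.*

*Proof.* Write $\gamma=bf$ with $b\in B$ and $f\in F$. Let $\xi_{f_1}^{\pm1}\cdots\xi_{f_n}^{\pm1}$ be the standard listing of the heap of $b$. We represent $\gamma$ by the word
$$(f_1)\,\xi^{\pm1}\,(f_1^{-1}f_2)\,\xi^{\pm1}\cdots\xi^{\pm1}\,(f_n^{-1}f),$$
where each bracket is a reduced word in $F$. Given $h\in P$, let $R_\gamma$ be the route through the images of $o$ under the successive prefixes of this word. Note that $\omega(\gamma o)=1+\|\gamma^{-1}h\|$ depends only on the image of $\gamma$ in $F$.

We claim that $R_\gamma$ and $R_{\gamma s}$ are parallel at $\gamma o$ for every generator or inverse generator $s$, with a constant independent of $\gamma$ and $h$. If $s=s_i^{\pm1}$, one of the two words is the other followed by a single letter, and the claim is clear.

If $s=\xi^{\pm1}$, then $\gamma s=b\,\xi_f^{\pm1}f$. By symmetry we may assume that the heap of $b$ gains a piece, inserted after the $i$th piece of the listing. Then $f_{i+1},\dots,f_n$ are all adjacent to $f$. Put $f_0=1$ and $f_{n+1}=f$. The geodesics in the tree from $f_i$ to $f_{i+1}$ and from $f_i$ to $f$ differ by at most a final edge. So the two words have the forms $uu_1u_2$ and $uu_1'u_2$, where $u_1$ and $u'_1$ have length at most $3$. After $u$ has been read, the images of both paths in $F$ stay within $1$ of $f$.

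The routes coincide while $u$ is read. From then on, $\omega$ is comparable to $\omega(\gamma o)$ along both of them, and each letter of $u_2$ takes the same time in both. Thus one route lags behind the other by time at most $C\omega(\gamma o)$, which amounts to a bounded number of letters. Corresponding positions along $u_2$ have the forms $b'f'$ and $b'\xi_f^{\pm1}f'$ with $d(f',f)\le1$, and these are at distance at most $3$ in $\Gamma$. This proves the claim.

Now define $R^h_{z,w}$ to be the route which starts at $z$, passes through the $\gamma_z$-translates of the vertices of $R_{\gamma_z^{-1}\gamma_w}$, and ends at $w$. Translation by $\gamma_z$ only replaces $h$ by $\gamma_z^{-1}h$ in the claim. The distances $d(v,\gamma_vo)$ are bounded, and $\gamma_w^{-1}\gamma_{w'}$ has bounded length when $w$ and $w'$ are adjacent. The three required properties follow. ∎

## 6. The conjugacy problem

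Our source of undecidability is a linear form of Mihailova's construction **[Mi]**; compare **[BMV]**.

**Lemma 6.1.** *There are a free group $F$ of finite rank, an action of $F$ by automorphisms on $P=\mathbb Z^4$ with infinitely many orbits, and an element $h_*\in P$ whose orbit is not a recursive set.*

*Proof.* Identify $P$ with the additive group of $2\times2$ integer matrices, and let $h_*$ be the identity matrix. Let $\alpha_1,\alpha_2$ freely generate a free subgroup $F_2$ of $SL_2(\mathbb Z)$. Choose $w_1,\dots,w_j\in F_2$ whose normal closure $J$ is such that $F_2/J$ has unsolvable word problem.

Let $F$ have $j+2$ generators, acting on $P$ by conjugation by $\alpha_1,\alpha_2$ and by left multiplication by $w_1,\dots,w_j$. These maps and their inverses preserve $J$. The group they generate contains left multiplication by every $F_2$-conjugate of each $w_i$. So the orbit of $h_*$ is exactly $J$, and deciding membership in it would solve the word problem of $F_2/J$. The determinant is constant on orbits, so there are infinitely many orbits. ∎

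Take $\Gamma$, $K$ and $\theta$ as in §5 for this group $F$, and form the twisted Bestvina–Brady group $N$. By Theorem 4.2 and Proposition 5.2, $N$ is Lipschitz combable. Both $A$ and $\Gamma$ have finite-dimensional classifying spaces, so $N$ has finite cohomological dimension and is torsion-free.

Let $\theta$ act on $A\rtimes\Gamma$ by fixing $\Gamma$ and sending $x_v(h)$ to $x_{\theta v}(h)$. This is an automorphism because $\theta$ commutes with $\Gamma$ on $K$, and it preserves $N$. Put
$$G=N\rtimes_\theta C_6,\qquad H=N\rtimes_\theta\mathbb Z .$$
In either group we write $\theta$ for the generator of the cyclic factor. For $h\in P$, put
$$\theta_h=x_o(h)\,\theta\,x_o(-h)=x_o(h)\,x_{\theta o}(-h)\,\theta .$$
The second expression shows that $\theta_h$ belongs to $G$, respectively $H$.

A word for $\theta_h$ can be computed from $h$. Indeed, $x_o(h)x_{\theta o}(-h)$ is the product of the elements $x_u(h)x_w(-h)$ over the edges $uw$ of a fixed path from $o$ to $\theta o$. Each of these is a product of four fixed elements of $N$ raised to the coordinates of $h$.

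The next lemma adapts the argument of **[LN]** and **[L]**.

**Lemma 6.2.** *In each of $G$ and $H$, the elements $\theta_h$ and $\theta_{h'}$ are conjugate if and only if $h$ and $h'$ lie in the same orbit of $F$.*

*Proof.* We first show that $\theta$ fixes no nontrivial $a\in A$. Consider the vertices $v$ for which $a$ has a reduced expression in the graph product beginning with an element of $P_v$. Reduced expressions are unique up to interchanging adjacent syllables from adjacent vertex groups **[G]**, so these vertices span a nonempty simplex of $L$. If $\theta$ fixed $a$, it would preserve this simplex and fix its barycenter, contrary to Proposition 5.1.

It follows that the centralizer of $\theta$ in $A\rtimes(\Gamma\times\langle\theta\rangle)$ is $\Gamma\times\langle\theta\rangle$. So the elements of this larger group which conjugate $\theta_h$ to $\theta_{h'}$ are exactly those of the form
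$$x_o(h')\,\gamma\theta^i\,x_o(-h)=x_o(h')\,x_{\gamma\theta^io}(-\gamma h)\,\gamma\theta^i .$$
Such an element lies in $N\rtimes\langle\theta\rangle$ if and only if $h'=\gamma h$. ∎

**Theorem 6.3.** *There is a virtually torsion-free, Lipschitz combable group which has infinitely many conjugacy classes of elements of order $6$, and in which membership of one of these classes is undecidable.*

*Proof.* The group $G$ contains $N$ with index $6$, so it is virtually torsion-free, and it is Lipschitz combable by Proposition 2.1. Each $\theta_h\in G$ has order $6$. By Lemmas 6.1 and 6.2, these elements lie in infinitely many conjugacy classes, and no algorithm decides which of them are conjugate to $\theta_{h_*}$. ∎

**Theorem 6.4.** *There is a Lipschitz combable group which has a finite classifying space and unsolvable conjugacy problem.*

*Proof.* The group $H$ contains $N\times\langle\theta^6\rangle\cong N\times\mathbb Z$ with index $6$, so it is Lipschitz combable by Proposition 2.1. By Lemmas 6.1 and 6.2, no algorithm decides whether an element of $H$ is conjugate to $\theta_{h_*}$.

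The group $N$ is of type $F_\infty$ and has finite cohomological dimension, so its classifying space is finitely dominated. The mapping torus of a self-map of a finitely dominated complex is homotopy equivalent to a finite complex, by the argument of Mather **[Ma]**. Applying this to a self-map of $K(N,1)$ inducing $\theta$ gives a finite $K(H,1)$. ∎

*Remark.* Automaticity passes to overgroups of finite index and to direct products with $\mathbb Z$ **[ECHLPT]**. An automatic structure on the single group $N$ would therefore make $G$ and $H$ automatic, and would answer the original question in the negative.

## References

**[A]** J. M. Alonso, *Combings of groups*, in "Algorithms and Classification in Combinatorial Group Theory", MSRI Publ. 23, Springer, 1992, pp 165–178.

**[BSS]** G. Baumslag, M. Shapiro and H. Short, *Parallel poly pushdown groups*, arXiv:math/9704204.

**[BB]** M. Bestvina and N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997), pp 445–470.

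**[BMV]** O. Bogopolski, A. Martino and E. Ventura, *Orbit decidability and the conjugacy problem for some extensions of groups*, Trans. Amer. Math. Soc. 362 (2010), pp 2003–2036.

**[Br]** M. R. Bridson, *The conjugacy and isomorphism problems for combable groups*, Math. Ann. 327 (2003), pp 305–314.

**[BRS]** M. R. Bridson, T. R. Riley and A. W. Sale, *Conjugator length in finitely presented groups*, arXiv:2607.20401.

**[CGM]** Y.-C. Chang, J. García-Mejía and M. Migliorini, *Complete classification of the Dehn functions of Bestvina–Brady groups*, arXiv:2507.07566.

**[CF]** P. E. Conner and E. E. Floyd, *On the construction of periodic maps without fixed points*, Proc. Amer. Math. Soc. 10 (1959), pp 354–360.

**[D]** W. Dison, *An isoperimetric function for Bestvina–Brady groups*, Bull. London Math. Soc. 40 (2008), pp 384–394.

**[ECHLPT]** D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, "Word Processing in Groups", Jones and Bartlett, 1992.

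**[G]** E. R. Green, *Graph products of groups*, Thesis, University of Leeds, 1990.

**[L]** I. J. Leary, *On finite subgroups of groups of type VF*, Geom. Topol. 9 (2005), pp 1953–1976.

**[LN]** I. J. Leary and B. E. A. Nucinkis, *Some groups of type VF*, Invent. Math. 151 (2003), pp 135–165.

**[Ma]** M. Mather, *Counting homotopy types of manifolds*, Topology 4 (1965), pp 93–94.

**[Mi]** K. A. Mihailova, *The occurrence problem for direct products of groups*, Dokl. Akad. Nauk SSSR 119 (1958), pp 1103–1105.

**[OS]** A. Yu. Olshanskii and M. V. Sapir, *Conjugacy problem in groups with quadratic Dehn function*, Bull. Math. Sci. 10 (2020); arXiv:1809.00280.
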